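# Tight Resilience–Runtime Tradeoff Relations beyond Perturbative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shortest compilation of a quantum algorithm need not be the most reliable one. García-Pintos *et al.* expressed this as a tradeoff between runtime and noise resilience. Their relation holds to leading order in the noise, and its right-hand side depends on the compilation. Here, we remove both restrictions. For independent unitary errors of any strength, we show that the infidelity lies between $\Sigma-\Sigma^2$ and $\Sigma$, where $\Sigma$ is computed along one deterministic pure-state trajectory. This yields non-perturbative tradeoff relations. For over-rotation errors, we then derive matching upper and lower bounds that depend only on the task and the noise. We find the exact minimum infidelity of analog state transfer for every runtime, noise strength, and dimension. We also show that computing any Boolean function of quantum query complexity $\mathsf Q$ with final-state infidelity $\epsilon$ takes $\Theta(\mathsf Q+\sigma^2\mathsf Q^2/\epsilon)$ oracle calls, when each call has a Gaussian relative error $\sigma$.

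---

A quantum computation can be compiled in many ways, and the choice affects how much noise reaches the output. García-Pintos *et al.* [1] estimated this effect from the variances of the noise operators along the ideal evolution. They concluded that the average fragility $\overline{\mathcal F}$ of an algorithm with $N_G$ gates or runtime $T$ obeys, to leading order in the noise,

$$
N_G\,\overline{\mathcal F}\gtrsim\sigma^2\mathcal L_0^2,\qquad T\,\overline{\mathcal F}\gtrsim\gamma\,\mathcal L_0^2. \tag{1}
$$

Here $\sigma$ is the relative error per gate, $\gamma$ is the noise intensity, and $\mathcal L_0$ is a length evaluated along the ideal trajectory.

Equation (1) leaves two questions open:

(a) Does a tradeoff hold beyond leading order? The relation favors long computations, where an expansion in the noise is hardest to control.

(b) What does resilience cost for a given *task*? Recompiling an algorithm changes $\mathcal L_0$, so Eq. (1) alone does not say.

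We address both. The ideal trajectory can overestimate the error by an unbounded factor, so we replace it with a noise-dressed trajectory that determines the error from both sides (Sec. I). This gives tradeoff relations valid at any noise strength (Sec. II). Finally, we find the optimal tradeoff under over-rotation errors for state transfer, for GHZ and graph states, and for every Boolean query problem (Sec. III).

## I. Noise resilience beyond the perturbative regime

Consider a finite-dimensional computer that starts in a pure state $|\psi_0\rangle$.

A digital algorithm applies gates $e^{-i\theta_lH_l}$, $l=1,\dots,N_G$, each followed by an error $e^{-i\delta\theta_lQ_l}$ with $Q_l$ Hermitian. The angles $\delta\theta_l$ are independent and otherwise arbitrary. Averaging the $l$-th noisy gate gives a channel $\mathcal E_l$, which is unital: $\mathcal E_l(I)=I$.

An analog algorithm has a Hamiltonian $H_t$, and independent white noises of intensities $\gamma_k$ couple to Hermitian operators $Q_k$. The average state obeys

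$$
\dot\rho=\mathcal G_t(\rho):=-i[H_t,\rho]-\tfrac12\sum_k\gamma_k[Q_k,[Q_k,\rho]]. \tag{2}
$$

All coefficients may depend piecewise continuously on time.

We quantify the error by the infidelity of the output with a pure target $|\chi\rangle$,

$$
\epsilon:=1-\langle\chi|\rho_{\rm out}|\chi\rangle. \tag{3}
$$

The target need not be the noiseless output, so our lower bounds also cover compilations that anticipate the noise.

When $|\chi\rangle$ is the noiseless output, the fragility of Ref. [1] is $\overline{\mathcal F}=2\big(1-\overline{|\langle\chi|\delta\psi\rangle|}\big)$. Here $|\delta\psi\rangle$ is the output for one noise realization, and the bar denotes the noise average. Since $1-a^2\le2(1-a)\le2(1-a^2)$ on $[0,1]$, we have $\epsilon\le\overline{\mathcal F}\le2\epsilon$. Every lower bound on $\epsilon$ therefore holds for $\overline{\mathcal F}$.

### A. What the ideal dynamics determines

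The leading-order estimate of Ref. [1] is $\overline{\mathcal F}\approx S_0$, with

$$
S_0:=\sum_l\overline{\delta\theta_l^2}\,\mathrm{var}_{\psi_l}(Q_l)
\quad\text{or}\quad
S_0:=\int_0^T\sum_k\gamma_k\,\mathrm{var}_{\psi_t}(Q_k)\,dt, \tag{4}
$$

where $\psi$ is the ideal state. For zero-mean Gaussian gate errors, and for analog algorithms, this estimate is always an upper bound:

$$
\overline{\mathcal F}\le\frac{S_0}{1+S_0/4}. \tag{5}
$$

No operator norm or dimension appears. The proof (Appendix A1) is a continuous-time version of O'Donnell and Venkateswaran's argument for the quantum union bound [2].

A tradeoff needs a bound in the opposite direction, and $S_0$ alone cannot provide one. Take $H=Q=gZ/2$ and $|\psi_0\rangle=\cos\beta|0\rangle+\sin\beta|1\rangle$. Then $S_0=\gamma\mathcal L_0^2/T=\gamma g^2T\sin^2(2\beta)/4$, while Eq. (2) gives $\epsilon=\tfrac12\sin^2(2\beta)(1-e^{-\gamma g^2T/2})$. Hence

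$$
\frac{T\,\overline{\mathcal F}}{\gamma\mathcal L_0^2}\le\frac{4}{\gamma g^2T}. \tag{6}
$$

Read as an exact inequality, Eq. (1) thus fails by an arbitrarily large factor at long times. This happens for every $\gamma>0$, and with $S_0$ as small as we wish, because $\beta$ is free.

### B. The dressed trajectory

Noise moves the state as well as mixing it. We track this motion with a *dressed* pure state $|\phi\rangle$, which starts at $|\psi_0\rangle$. Let $P=|\phi\rangle\langle\phi|$.

For a digital algorithm, $|\phi_l\rangle$ is an eigenvector of $\mathcal E_l(P_{l-1})$ with the largest eigenvalue, which we call $1-s_l$:

$$
\mathcal E_l(P_{l-1})|\phi_l\rangle=(1-s_l)|\phi_l\rangle,\qquad S:=\sum_ls_l. \tag{7}
$$

For an analog algorithm, let $\tilde Q_k=Q_k-\langle\phi_t|Q_k|\phi_t\rangle$ and

$$
|\dot\phi_t\rangle=\Big[-iH_t-\tfrac12\sum_k\gamma_k\tilde Q_k^2+\tfrac12s_t\Big]|\phi_t\rangle,
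\quad s_t:=\sum_k\gamma_k\mathrm{var}_{\phi_t}(Q_k),\quad S:=\int_0^Ts_t\,dt. \tag{8}
$$

Let $\delta=\arccos|\langle\chi|\phi_{\rm out}\rangle|$ be the angle by which the dressed state misses the target, and set $\Sigma:=S+\sin^2\delta$. We prove in Appendix A2 that every digital or analog algorithm satisfies

$$
\boxed{\ \tfrac12\big(1-e^{-2\Sigma}\big)\le\epsilon\le\Sigma.\ } \tag{9}
$$

In particular, $\Sigma-\Sigma^2\le\epsilon\le\Sigma$, whatever the dimension, runtime, or noise strength. Both sides of Eq. (9) can be attained. The digital statement holds for any sequence of unital channels, including dephasing and depolarizing noise.

For a fixed algorithm with zero-mean errors and its ideal output as the target, $\Sigma$ agrees with $S_0$ to leading order in the noise. Like $S_0$, it requires one state-vector evolution and no sampling.

Equation (8) is the evolution between jumps in Diósi's orthogonal unraveling [3], and the upper bound in Eq. (9) follows by keeping only that branch. The new ingredient is the lower bound, which limits how much probability can return from all other branches.

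Other results that hold at finite noise strength, such as Refs. [4–7], bound the error from above and so do not imply a tradeoff. The variance formula has recently been derived for general jump operators, but again at first order [8].

## II. Resilience–runtime tradeoff relations

Equation (9) implies $\epsilon\ge(1-2\epsilon)S$. Applying the Cauchy–Schwarz inequality to $S$, as Ref. [1] does to $S_0$, gives

$$
N_G\,\epsilon\ge(1-2\epsilon)\Big(\sum_l\sqrt{s_l}\Big)^2,\qquad
T\epsilon\ge(1-2\epsilon)\min_t\gamma_t\,\Big(\int_0^T\!\sqrt{\mathrm{var}_{\phi_t}(Q)}\,dt\Big)^2, \tag{10}
$$

where the second relation is written for one noise operator. These inequalities hold without approximation for arbitrary noise operators. Their weak-noise limit yields the relations of Ref. [1].

We now specialize to over-rotation errors, where driving the computer is itself the source of noise.

*Digital algorithms.* Each gate is implemented as $e^{-i(1+\xi_l)\theta_lH_l}$, where the $\xi_l$ are independent copies of a random variable $\xi\not\equiv-1$. Let $g\le\infty$ bound the spectral width (largest minus smallest eigenvalue) of each $\theta_lH_l$. Define

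$$
z(\omega):=\overline{e^{-i(1+\xi)\omega}},\qquad
\kappa:=\inf_{|\omega|\le g,\ z(\omega)\ne1}\frac{1-|z(\omega)|^2}{|1-z(\omega)|^2}. \tag{11}
$$

The dressed path has length $\mathcal L:=\sum_l\sin\delta_l$, where $\delta_l=\arccos|\langle\phi_{l-1}|\phi_l\rangle|$.

*Analog algorithms.* Take $Q=H_t$ with constant $\gamma>0$, and let $g$ bound the spectral width of $H_t$. Define

$$
\kappa:=\frac{\gamma}{1+\gamma^2g^2/4}, \tag{12}
$$

and let $\mathcal L$ be the Fubini–Study length of the dressed path.

With these definitions (see Appendix A3),

$$
\boxed{\ N_G\,\epsilon\ge(1-2\epsilon)\,\kappa\,\mathcal L^2,\qquad T\epsilon\ge(1-2\epsilon)\,\kappa\,\mathcal L^2.\ } \tag{13}
$$

The constant $\kappa$ is optimal in both relations, as the next section shows.

For zero-mean Gaussian errors with standard deviation $\sigma\le2/3$, we find $\kappa=\sigma^2$ even if $g=\infty$. For gates that are skipped with probability $p$, we find $\kappa=p/(1-p)$. Gaussian circuits thus keep the perturbative constant of Eq. (1), while analog algorithms can beat it by a factor $1+\gamma^2g^2/4$.

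## III. The cost of resilience for a given task

A resilient algorithm must bring its dressed state close to the target. This forces $\mathcal L$ to be large for every compilation. Below, $[y]_+=\max(y,0)$.

### A. State transfer

Let $\vartheta=\arccos|\langle\chi|\psi_0\rangle|$. Among all analog protocols of runtime $T$ and spectral width at most $g$, in any dimension, the minimum infidelity is exactly

$$
\epsilon_{\min}=\frac12-\frac12\max_{0\le S\le\gamma g^2T/4}
e^{-2S}\cos\Big(2\Big[\vartheta-\sqrt{TS/\kappa-S^2}\,\Big]_+\Big). \tag{14}
$$

A uniformly rotating two-level Hamiltonian attains it, so auxiliary levels never help. We also obtain the closed-form bound

$$
\epsilon\ge\tfrac12\Big(1-e^{-2\kappa\vartheta^2/(T+\kappa)}\Big). \tag{15}
$$

For analog protocols, and for digital circuits with any error distribution and arbitrary gates of width at most $g$,

$$
\lim_{T\to\infty}T\epsilon_{\min}=\kappa\vartheta^2,\qquad
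\lim_{N_G\to\infty}N_G\,\epsilon_{\min}=\kappa\vartheta^2, \tag{16}
$$

with the corresponding $\kappa$. Appendix A4 contains the proofs.

The analog $\kappa$ decreases with $\gamma$ once $\gamma>2/g$, because strong dephasing drags the state by the Zeno effect [9, 10]. Avron *et al.* [11] found the same coefficient in the leading $1/T$ tunneling along a prescribed adiabatic path. Equation (14) holds at all runtimes and optimizes over all Hamiltonians.

### B. Many-qubit states

The angle $\vartheta$ never exceeds $\pi/2$, but local gates must follow much longer paths. Suppose each gate acts on at most $m$ qubits. For any $n$ of the computer's qubits, let $\mathcal D$ be the sum of the $n$ trace distances between their single-qubit states in $|\psi_0\rangle$ and in $|\chi\rangle$. For $\epsilon\le1/4$, we show in Appendix A5 that

$$
N_G\,\epsilon\ge(1-2\epsilon)\,\frac{\kappa}{m^2}\,\big[\mathcal D-n(\sqrt\epsilon+2\epsilon)\big]_+^2. \tag{17}
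$$

This holds for any connectivity and any number of ancillas, provided the ancillas are included in $|\chi\rangle$. Related local distances have been used to bound the cost of noiseless circuits [12].

For example, start from $|0\rangle^{\otimes n}$ and target a GHZ state, or a bounded-degree graph state without isolated vertices. Then $\mathcal D=n/2$. For Gaussian errors with $\sigma\le2/3$, the least number of two-qubit gates that reaches infidelity $\epsilon\le1/100$ is

$$
N_G=\Theta\big(n+\sigma^2n^2/\epsilon\big). \tag{18}
$$

### C. Query algorithms

Let $f$ be a nonconstant Boolean function on a subset of $\{0,1\}^n$. The input $x$ enters through $H_x=\sum_{i=0}^nx_i\Pi_i$, where $x_0=0$ and the $\Pi_i$ are orthogonal projectors that sum to $I$. A noisy oracle call applies $e^{-i(1+\xi_l)\theta_lH_x}$ with a chosen angle $|\theta_l|\le g$. The standard phase query is $e^{-i\pi H_x}$. Between calls, we allow arbitrary *noiseless* unitaries independent of $x$.

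Let $\mathrm{Adv}(f)$ be the general adversary bound, defined in Appendix A6. The noiseless bounded-error query complexity satisfies $\mathsf Q(f)=\Theta(\mathrm{Adv}(f))$ [13, 14].

Suppose an algorithm makes $N$ noisy calls. Suppose also that, on every input, it errs with probability at most $\eta\in(0,1/2)$ and ends within infidelity $\epsilon$ of some pure state, such as its ideal output. Then

$$
\boxed{\ N\epsilon\ge\frac{\kappa}{32}\big[(1-2\eta)^2-2\epsilon\big]_+^2\,\mathrm{Adv}(f)^2.\ } \tag{19}
$$

This bound is tight for every $f$. For unrestricted angles, Gaussian errors with $\sigma\le2/3$, $\eta=1/3$, and $\epsilon\le1/20$, the least number of calls is

$$
N=\Theta\big(\mathsf Q(f)+\sigma^2\,\mathsf Q(f)^2/\epsilon\big), \tag{20}
$$

with universal constants. At fixed $\sigma$ and $\epsilon$, a resilient compilation therefore costs the square of the noiseless query complexity.

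Regev and Schiff [15] and Temme [16] showed that a faulty oracle removes the speedup of unstructured search. Agarwal, Rao, and Song [17] recently extended the former result to a bound in terms of fractional block sensitivity. Those bounds also cover algorithms that correct errors, but they do not characterize general functions. Equation (20) covers every function, under the final-state notion of resilience of Ref. [1].

The condition on the final state cannot be dropped. Reference [17] constructs partial functions for which skipped queries can be detected and repeated at constant overhead.

## IV. Discussion

Equations (9), (10), and (13) show that the tradeoff of Ref. [1] survives at any noise strength once it is evaluated on the dressed trajectory. The ideal trajectory remains useful, since Eq. (5) turns it into a rigorous certificate of resilience. It can, however, make a resilient compilation look fragile.

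The results of Sec. III limit what a compiler can gain. In Eqs. (18) and (20), an optimal strategy is to take a shortest noiseless circuit and divide each gate into equal parts. No other compilation improves on this by more than a constant factor.

Our lower bounds assume independent errors and unital dynamics, and they concern the state of the whole computer. They do not cover temporally correlated noise, or protocols that remove entropy through feedback or qubit resets. For a general restricted gate set, it remains open whether the optimal value of $N_G\epsilon$ is set by the shortest noiseless path.

## APPENDIX

Appendix A1 — The upper bound from the ideal dynamics, Eq. (5).

Appendix A2 — The two-sided bound from the dressed trajectory, Eq. (9).

Appendix A3 — The tradeoff relations (13) and the values of $\kappa$.

Appendix A4 — Optimal state transfer, Eqs. (14)–(16).

Appendix A5 — Many-qubit states, Eqs. (17) and (18).

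Appendix A6 — Query algorithms, Eqs. (19) and (20).

We write $\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)$ and $\|A\|_2^2=\langle A,A\rangle$. The operator norm is $\|A\|$.

### A1. Proof — The ideal dynamics bounds the fragility

A Gaussian gate error equals white noise of intensity $\overline{\delta\theta_l^2}$ acting for unit time with no Hamiltonian. It thus suffices to treat the analog case.

Subtract from each $Q_k$ its mean in the ideal state. This changes only the global phase of each realization. In the interaction picture of $H_t$, the averaged vector $|v_t\rangle=\overline{|\delta\psi_t\rangle}$ obeys

$$
|\dot v_t\rangle=-\tfrac12K_t|v_t\rangle,\qquad K_t=\sum_k\gamma_kQ_k(t)^2\ge0.
$$

We have $\int\langle\psi_0|K_t|\psi_0\rangle dt=S_0$ and $\int\langle v_t|K_t|v_t\rangle dt=1-\|v_T\|^2$.

Let $a=\mathrm{Re}\langle\psi_0|v_T\rangle$, so that $a^2\le\|v_T\|^2$. The Cauchy–Schwarz inequality gives

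$$
2(1-a)=\int_0^T\mathrm{Re}\langle\psi_0|K_t|v_t\rangle\,dt\le\sqrt{S_0(1-a^2)}.
$$

Hence $4(1-a)\le S_0(1+a)$, which rearranges to $2(1-a)\le S_0/(1+S_0/4)$. Since $\overline{|\langle\psi_0|\delta\psi_T\rangle|}\ge a$, Eq. (5) follows.

### A2. Proof — The dressed trajectory determines the infidelity

*Digital algorithms.* By Eq. (7),

$$
\mathcal E_l(P_{l-1})=(1-s_l)P_l+J_l,\qquad 0\le J_l\le s_l(I-P_l), \tag{A1}
$$

because $J_l$ is positive, has trace $s_l$, and annihilates $|\phi_l\rangle$.

Evolve the target backward by setting $O_{N_G}=|\chi\rangle\langle\chi|$ and $O_{l-1}=\mathcal E_l^\dagger(O_l)$. The adjoint of a unital channel preserves the trace, so every $O_l$ is a density matrix.

Let $F_l=\mathrm{Tr}(O_lP_l)$. Then $F_0=1-\epsilon$, $F_{N_G}=\cos^2\delta$, and

$$
F_{l-1}=(1-s_l)F_l+\mathrm{Tr}(O_lJ_l),\qquad 0\le\mathrm{Tr}(O_lJ_l)\le s_l(1-F_l).
$$

The lower bound on $\mathrm{Tr}(O_lJ_l)$ gives $1-\epsilon\ge\cos^2\delta\prod_l(1-s_l)\ge1-\Sigma$. The upper bound gives

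$$
2F_{l-1}-1\le(1-2s_l)(2F_l-1).
$$

Assume $\epsilon<1/2$, since the left inequality in Eq. (9) is otherwise trivial. Note that $F_{l-1}=\mathrm{Tr}[O_l\mathcal E_l(P_{l-1})]\le1-s_l$. Thus $F_{l-1}>1/2$ implies $s_l<1/2$, and then $F_l>1/2$. By induction all factors are positive, and

$$
1-2\epsilon\le(1-2\sin^2\delta)\prod_l(1-2s_l)\le e^{-2\Sigma}. \tag{A2}
$$

*Analog algorithms.* Let $J_t=\sum_k\gamma_k\tilde Q_kP_t\tilde Q_k$. It is positive, has trace $s_t$, and annihilates $|\phi_t\rangle$, so $0\le J_t\le s_t(I-P_t)$. Equation (8) gives

$$
\dot P_t=\mathcal G_t(P_t)+s_tP_t-J_t.
$$

Let $\dot O_t=-\mathcal G_t^\dagger(O_t)$ with $O_T=|\chi\rangle\langle\chi|$. Again $O_t$ is a density matrix. The overlap $F_t=\mathrm{Tr}(O_tP_t)$ satisfies $\dot F_t=s_tF_t-\mathrm{Tr}(O_tJ_t)$, and therefore

$$
s_t(2F_t-1)\le\dot F_t\le s_tF_t.
$$

Integrating both inequalities yields

$$
1-\epsilon\ge e^{-S}\cos^2\delta,\qquad 1-2\epsilon\le e^{-2S}\cos2\delta. \tag{A3}
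$$

These imply Eq. (9). For dynamics confined to two levels, $J_t=s_t(I-P_t)$ on those levels, so the second relation in Eq. (A3) is an equality.

With $\delta=0$, an analog qubit attains the left side of Eq. (9), and a single noisy gate attains the right side.

For $\epsilon<1/2$, Eqs. (A2) and (A3) also give

$$
\sin^2\delta\le\epsilon,\qquad S\le-\tfrac12\ln(1-2\epsilon)\le\frac{\epsilon}{1-2\epsilon}. \tag{A4}
$$

### A3. Proof — Resilience–runtime tradeoff relations

Equation (13) is trivial for $\epsilon\ge1/2$, so we assume $\epsilon<1/2$ when invoking Eqs. (A2) and (A4).

*Digital algorithms.* In the eigenbasis of $\theta_lH_l$, the channel $\mathcal E_l$ multiplies each matrix element by $z(\omega)$, where $\omega$ is the corresponding eigenvalue difference. Equation (11) then gives

$$
\|\rho\|_2^2-\|\mathcal E_l(\rho)\|_2^2\ge\kappa\,\|\mathcal E_l(\rho)-\rho\|_2^2. \tag{A5}
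$$

Take $\rho=P_{l-1}$ and $\rho'=\mathcal E_l(\rho)$. By Eq. (A1),

$$
\|\rho'\|_2^2\ge(1-s_l)^2,\qquad \mathrm{Tr}(\rho\rho')\le(1-s_l)\cos^2\delta_l+s_l\sin^2\delta_l.
$$

The left side of Eq. (A5) is thus at most $2s_l$, and $\|\rho'-\rho\|_2^2\ge s_l^2+2(1-2s_l)\sin^2\delta_l$. It follows that $\kappa(1-2s_l)\sin^2\delta_l\le s_l$, or

$$
1+2\kappa\sin^2\delta_l\le(1-2s_l)^{-1}.
$$

Multiplying over $l$ and using Eq. (A2) gives

$$
\kappa\sum_l\sin^2\delta_l\le\frac{\epsilon}{1-2\epsilon}. \tag{A6}
$$

The first relation in Eq. (13) follows from $\mathcal L^2\le N_G\sum_l\sin^2\delta_l$.

*Analog algorithms.* Let $\tilde H=H_t-\langle\phi_t|H_t|\phi_t\rangle$ and $\mu_j=\langle\phi_t|\tilde H^j|\phi_t\rangle$, so that $s_t=\gamma\mu_2$. The component of $|\dot\phi_t\rangle$ orthogonal to $|\phi_t\rangle$ is $[-i\tilde H-\tfrac\gamma2(\tilde H^2-\mu_2)]|\phi_t\rangle$. The squared Fubini–Study speed is therefore

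$$
v_t^2=\mu_2+\tfrac{\gamma^2}{4}(\mu_4-\mu_2^2).
$$

For two independent samples $E,E'$ of the energy distribution of $|\phi_t\rangle$,

$$
\mu_4+3\mu_2^2=\tfrac12\mathbb E(E-E')^4\le\tfrac{g^2}{2}\mathbb E(E-E')^2=g^2\mu_2.
$$

Hence $v_t^2+s_t^2\le s_t/\kappa$. Integrating, and applying the Cauchy–Schwarz inequality to each term on the left, gives

$$
\mathcal L^2+S^2\le TS/\kappa. \tag{A7}
$$

Together with Eq. (A4), this proves the second relation in Eq. (13).

*Skipped gates.* Here $z=p+(1-p)e^{-i\omega}$. Then $1-|z|^2=2p(1-p)(1-\cos\omega)$ and $|1-z|^2=2(1-p)^2(1-\cos\omega)$, so $\kappa=p/(1-p)$.

*Gaussian errors.* Let $y=\sigma^2\omega^2/2$. The ratio in Eq. (11) is $\sinh y/(\cosh y-\cos\omega)$, which tends to $\sigma^2$ as $\omega\to0$. To conclude that $\kappa=\sigma^2$, we must show that

$$
h(y):=\sinh y-\sigma^2(\cosh y-1)\ge\sigma^2(1-\cos\omega).
$$

Let $\sigma\le2/3$ and $|\omega|\le\pi$, so that $\sigma^2y<1$. Pairing consecutive terms in the Taylor series of $h$ gives

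$$
h(y)\ge y-\frac{\sigma^2y^2}{2}=\sigma^2\Big(\frac{\omega^2}{2}-\frac{\sigma^4\omega^4}{8}\Big).
$$

On the same range,

$$
1-\cos\omega\le\frac{\omega^2}{2}-\frac{\omega^4}{24}+\frac{\omega^6}{720}\le\frac{\omega^2}{2}-\frac{\omega^4}{36}.
$$

The claim follows because $\sigma^4/8\le2/81<1/36$. It extends to $|\omega|>\pi$ because $h$ is increasing and is already at least $2\sigma^2$ at $|\omega|=\pi$.

### A4. Proof — Optimal state transfer

*Analog lower bound.* The triangle inequality gives $\delta\ge[\vartheta-\mathcal L]_+$. Since $\mu_2\le g^2/4$, we have $S\le\gamma g^2T/4$. Inserting Eq. (A7) into the second relation of Eq. (A3) shows that no protocol has an infidelity below the right side of Eq. (14).

For Eq. (15), combine Eq. (A3) with $\cos2\delta\le e^{-2\delta^2}$ and

$$
S+\delta^2\ge\frac{\kappa\mathcal L^2}{T}+\delta^2\ge\frac{\kappa(\mathcal L+\delta)^2}{T+\kappa}\ge\frac{\kappa\vartheta^2}{T+\kappa}.
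$$

*Analog protocol.* Let $S$ attain the maximum in Eq. (14), and set $s=S/T$ and $v=\sqrt{s/\kappa-s^2}$. We have $vT\le\vartheta$. Otherwise, slightly lowering $S$ would increase the exponential while leaving the cosine equal to one.

Choose a basis and phases with $|\psi_0\rangle=|0\rangle$ and $|\chi\rangle=\cos\vartheta|0\rangle+\sin\vartheta|1\rangle$. Define

$$
|\phi_t\rangle=\cos(vt)|0\rangle+\sin(vt)|1\rangle,\qquad
|\phi_t^\perp\rangle=-\sin(vt)|0\rangle+\cos(vt)|1\rangle,
$$

$$
H_t=b\,|\phi_t^\perp\rangle\langle\phi_t^\perp|+c\,|\phi_t^\perp\rangle\langle\phi_t|+c^*|\phi_t\rangle\langle\phi_t^\perp|,
$$

with $|c|^2=s/\gamma\le g^2/4$ and $b=\sqrt{g^2-4|c|^2}$. This Hamiltonian has spectral width $g$. In $|\phi_t\rangle$, its mean is zero and its variance is $s/\gamma$.

The right side of the evolution equation (8) equals $-c(i+\gamma b/2)|\phi_t^\perp\rangle$. This coefficient has squared modulus $|c|^2(1+\gamma^2b^2/4)=v^2$, and we choose the phase of $c$ so that it equals $v$.

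Then $|\phi_t\rangle$ is the dressed trajectory, and $\delta=\vartheta-vT$. The dynamics involves two levels, so $1-2\epsilon=e^{-2S}\cos2\delta$. This proves Eq. (14).

For large $T$, the smaller root of $TS/\kappa-S^2=\vartheta^2$ is admissible in Eq. (14). It gives $\epsilon_{\min}\le S=\kappa\vartheta^2/T+O(T^{-3})$. With Eq. (15), this proves the analog limit in Eq. (16).

*Digital protocol.* Fix $|\omega|\le g$ with $z=z(\omega)\ne1$. Apply a two-level gate of splitting $\omega$ to a state at Bloch angle $\beta$ from the gate's axis. The Bloch vector $(\cos\beta,\sin\beta)\in\mathbb R\oplus\mathbb C$ becomes $(\cos\beta,z\sin\beta)$. Its new length is $1-2s_l$, and it has turned by an angle $2\delta_l$. Thus

$$
s_l=\tfrac14(1-|z|^2)\beta^2+O(\beta^4),\qquad \delta_l=\tfrac12|1-z|\beta+O(\beta^3).
$$

For large $N_G$, choose $\beta$ so that $\delta_l=\vartheta/N_G$. Rotate each gate's axis about the incoming dressed state so that the step follows the geodesic to $|\chi\rangle$. Then $\delta=0$, and Eq. (9) gives $\epsilon\le N_Gs_l$. Optimizing over $\omega$ yields $\limsup N_G\epsilon_{\min}\le\kappa\vartheta^2$.

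*Digital lower bound.* We may assume $\kappa>0$. Let $Y=\epsilon/[\kappa(1-2\epsilon)]$. If $\epsilon<1/2$ and $Y<1$, Eq. (A6) gives $\delta_l^2\le\tan^2\delta_l\le\sin^2\delta_l/(1-Y)$. Hence

$$
[\vartheta-\delta]_+^2\le N_G\sum_l\delta_l^2\le\frac{N_GY}{1-Y}.
$$

By the protocol above, $\epsilon_{\min}\to0$, so $Y$ and $\delta$ tend to zero for optimal circuits. Therefore $\liminf N_G\epsilon_{\min}\ge\kappa\vartheta^2$, which completes the proof of Eq. (16).

### A5. Proof — Many-qubit states

For each of the $n$ qubits, choose a single-qubit projector whose expectation in $|\chi\rangle$ exceeds that in $|\psi_0\rangle$ by the corresponding trace distance. Their sum $O$ satisfies $0\le O\le n$ and $\langle\chi|O|\chi\rangle-\langle\psi_0|O|\psi_0\rangle=\mathcal D$.

For gate $l$, write $O=A+B$, where $A$ collects the terms on the gate's qubits. Since $0\le A\le m$,

$$
\mathrm{Tr}[A(P_l-P_{l-1})]\le m\sin\delta_l.
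$$

The noisy gate does not act on the support of $B$. So $\mathrm{Tr}(BP_{l-1})=\mathrm{Tr}[B\,\mathcal E_l(P_{l-1})]\ge(1-s_l)\mathrm{Tr}(BP_l)$, and

$$
\mathrm{Tr}[B(P_l-P_{l-1})]\le ns_l.
$$

Passing from $|\phi_{N_G}\rangle$ to $|\chi\rangle$ changes the expectation of $O$ by at most $n\sin\delta$. Summing these contributions and using Eq. (A4) with $\epsilon\le1/4$ gives

$$
\mathcal D\le m\mathcal L+n(S+\sin\delta)\le m\mathcal L+n(2\epsilon+\sqrt\epsilon).
$$

Equation (13) now gives Eq. (17).

For $\mathcal D=n/2$, $m=2$, and $\epsilon\le1/100$, we get $N_G\ge\mathcal L\ge0.19n$ and $N_G\ge\sigma^2n^2/(30\epsilon)$. This is the lower bound in Eq. (18).

For the upper bound, take a noiseless circuit with $C$ gates, each written with $\|\theta_lH_l\|\le\pi$. Divide each gate into $M$ equal parts. Equation (5) gives $\epsilon\le S_0\le\pi^2\sigma^2C/M$. Infidelity $\epsilon$ is thus achieved with

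$$
C\lceil\pi^2\sigma^2C/\epsilon\rceil\le C+\pi^2\sigma^2C^2/\epsilon \tag{A8}
$$

gates. The states in Eq. (18) have circuits with $C=O(n)$.

### A6. Proof — Query algorithms

We adapt the adversary method [13] to Hilbert–Schmidt overlaps. This lets us bound the progress of each oracle call by the purity it destroys.

Let $(\Delta_i)_{xy}=1$ if $x_i\ne y_i$ and $0$ otherwise. Let $(E_i)_{xy}=1-(\Delta_i)_{xy}$, and let $\circ$ denote the entrywise product. By definition, $\mathrm{Adv}(f)$ is the largest $\|\Gamma\|$ over real symmetric matrices such that $\Gamma_{xy}=0$ whenever $f(x)=f(y)$, and $\|\Gamma\circ\Delta_i\|\le1$ for all $i$.

Fix an optimal $\Gamma$. It is bipartite, so its spectrum is symmetric and some real unit vector $u$ has $u^{\mathsf T}\Gamma u=\|\Gamma\|$. With $\rho_x$ the current state on input $x$, define

$$
W=\sum_{x,y}\Gamma_{xy}u_xu_y\langle\rho_x,\rho_y\rangle.
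$$

Initially $W=\|\Gamma\|$, and input-independent unitaries leave $W$ unchanged. We use repeatedly that, for any matrix $M$ and operators $A_x,B_y$,

$$
\Big|\sum_{x,y}M_{xy}\langle A_x,B_y\rangle\Big|\le\|M\|\Big(\sum_x\|A_x\|_2^2\Big)^{1/2}\Big(\sum_y\|B_y\|_2^2\Big)^{1/2}. \tag{A9}
$$

*Final value.* Let $R_0$ and $R_1=I-R_0$ be the output projectors. Set $r=\sqrt{\eta/(1-\eta)}$, $G_0=rR_0+r^{-1}R_1$, and $G_1=G_0^{-1}$. For the final states, define

$$
A_x=G_{f(x)}^{1/2}\,\rho_x\,G_{f(x)}^{1/2}.
$$

If $f(x)\ne f(y)$, then $\langle A_x,A_y\rangle=\langle\rho_x,\rho_y\rangle$. Correctness of the algorithm gives

$$
\|A_x\|_2\le\mathrm{Tr}A_x\le r(1-\eta)+\eta/r=2\sqrt{\eta(1-\eta)}.
$$

By Eq. (A9), the final value of $W$ is at most $4\eta(1-\eta)\|\Gamma\|$. So $W$ must fall by at least $(1-2\eta)^2\|\Gamma\|$.

*One oracle call.* Call $l$ multiplies the block $\rho_x^{ij}=\Pi_i\rho_x\Pi_j$ by $z_x^{ij}=z\big(\theta_l(x_i-x_j)\big)$. It changes $W$ by

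$$
\sum_{i,j}\sum_{x,y}\Gamma_{xy}u_xu_y\big[(z_x^{ij})^*z_y^{ij}-1\big]\langle\rho_x^{ij},\rho_y^{ij}\rangle.
$$

Define the weighted loss of purity $p_l$ and the weighted displacement $\alpha_l\ge0$ by

$$
p_l=\sum_{x,i,j}u_x^2\big(1-|z_x^{ij}|^2\big)\|\rho_x^{ij}\|_2^2,\qquad
\alpha_l^2=\sum_{x,i,j}u_x^2\,|1-z_x^{ij}|^2\,\|\rho_x^{ij}\|_2^2.
$$

Equation (11) gives $\kappa\alpha_l^2\le p_l$. Also $\alpha_l\le2$, because $|z|\le1$.

For each pair $(i,j)$, split $\Gamma=\Gamma'+\Gamma''$ with

$$
\Gamma'=\Gamma\circ E_i\circ E_j,\qquad \Gamma''=\Gamma\circ\Delta_i+\Gamma\circ\Delta_j\circ E_i.
$$

Entrywise multiplication by $E_i$ keeps only diagonal blocks, so it cannot increase the operator norm. Hence $\|\Gamma'\|\le\|\Gamma\|$ and $\|\Gamma''\|\le2$. We now suppress the indices $ij$ on $z$.

On the support of $\Gamma'$ we have $z_x=z_y$, so

$$
z_x^*z_y-1=-\sqrt{1-|z_x|^2}\sqrt{1-|z_y|^2}.
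$$

By Eq. (A9), these terms contribute at most $\|\Gamma\|p_l$ in modulus, after summing over $(i,j)$.

For $\Gamma''$, write

$$
z_x^*z_y-1=(z_x-1)^*z_y+(z_y-1).
$$

Apply Eq. (A9) to each of the two terms, and then the Cauchy–Schwarz inequality to the sum over $(i,j)$. Since $|z|\le1$ and $\sum_xu_x^2\|\rho_x\|_2^2\le1$, each term contributes at most $2\alpha_l$. The call therefore changes $W$ by at most $\|\Gamma\|p_l+4\alpha_l$.

*Summing over calls.* Every final state has purity at least $(1-\epsilon)^2$, and the unitaries between calls preserve purity. The losses telescope to $\sum_lp_l\le2\epsilon$. Therefore

$$
\big[(1-2\eta)^2-2\epsilon\big]\mathrm{Adv}(f)\le4\sum_l\alpha_l\le4\min\Big\{\sqrt{2N\epsilon/\kappa},\ 2N\Big\}. \tag{A10}
$$

This proves Eq. (19). For $\eta=1/3$ and $\epsilon\le1/20$, the bracket is at least $1/90$. With $\kappa=\sigma^2$, Eq. (A10) then gives both terms of the lower bound in Eq. (20).

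*Matching algorithm.* Take a noiseless unitary algorithm with $C=O(\mathsf Q(f))$ standard queries and error at most $1/10$. Divide its queries as in Eq. (A8), so that on every input the infidelity with the ideal output $|\psi\rangle$ is at most $\epsilon$.

Let $R$ project on the wrong answer, and let $|\delta\psi^\perp\rangle$ be the component of the noisy output orthogonal to $|\psi\rangle$. In each realization, $\|R\,\delta\psi\|\le\|R\psi\|+\|\delta\psi^\perp\|$. By Minkowski's inequality, the average error probability is at most $(\sqrt{1/10}+\sqrt\epsilon)^2$, which is below $1/3$ for $\epsilon\le1/20$. This proves the upper bound in Eq. (20).
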